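\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\MaxCut}{\textsc{Max Cut}}
\newcommand{\SAT}{\textsc{3-SAT}}

\title{A Short Proof of the Tight Bound for Max Cut\\ Parameterized by Multi-clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this work we give a short proof of a theorem of Bergougnoux, Chekan, and Kratsch [WG 2026]: assuming ETH, \MaxCut{} has no algorithm with running time $n^{2^{o(k)}}\cdot f(k)$ on graphs given with a multi-$k$-expression. We reduce directly from \SAT{}. Each vertex of our graph carries a literal and a set of labels, and two vertices are adjacent exactly if their literals are opposite or their sets intersect. Correctness comes down to one counting identity, and the expression is obtained by adding the vertices one at a time.

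As a second contribution, we show that another choice of the sets even excludes time $n^{o(2^k)}\cdot f(k)$. This matches the known $n^{\cO(2^k)}$ algorithm up to a constant factor in the exponent.
\end{abstract}

\section{Introduction}

Many graph problems can be solved in time $n^{g(k)}$ when some width parameter of the input is at most $k$, and the Exponential-Time Hypothesis (ETH) often determines how fast $g$ has to grow.\footnote{ETH asserts that, for some $c>0$, no algorithm decides \SAT{} on $n$ variables in time $\cO(2^{cn})$.} For \MaxCut{} and clique-width, Fomin et al.~\cite{FGLS14} showed that the right exponent is linear in $k$.

F\"urer~\cite{Furer17} introduced multi-clique-width by letting a vertex hold a set of labels in place of a single one. Treating each set as one label turns a multi-$k$-expression into an ordinary expression with $2^k$ labels. So the algorithm of~\cite{FGLS14} solves \MaxCut{} in time $n^{\cO(2^k)}$. Chekan and Kratsch~\cite{CK23} asked whether $n^{\cO(k)}$ is possible. Bergougnoux, Chekan, and Kratsch~\cite{BCK26} recently gave a negative answer.

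\begin{theorem}[\cite{BCK26}]\label{thm:main}
Assume ETH and let $f$ be any function. Then \MaxCut{} on $n$-vertex graphs that come with a multi-$k$-expression cannot be solved in time $n^{2^{o(k)}}\cdot f(k)$.
\end{theorem}

Their proof starts from \textsc{Multicolored Independent Set}. It chains one selection gadget per edge of the input and tests each edge with up to five conditional threshold gadgets, which are in turn assembled from three smaller gadgets. A separate, detailed argument then produces an expression for the resulting graph.

In this work we prove Theorem~\ref{thm:main} without selection gadgets, threshold gadgets, or a chain. We pack all clauses of a formula into a few conditions of the form ``exactly half of these literals are true'', and we test all these conditions at once with a complete graph from which some bicliques are removed. The only outside result that we use is the sparsification lemma.

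Second, we sharpen the bound. The reduction in~\cite{BCK26} spends $3k+\cO(1)$ labels on $\frac12\binom{k}{k/2}$ color classes, so it leaves open the base of the exponential in the exponent. A variant of our construction shows that this base is $2$.

\begin{theorem}\label{thm:sharp}
Assume ETH and let $f$ be any function. Then \MaxCut{} on $n$-vertex graphs that come with a multi-$k$-expression cannot be solved in time $n^{o(2^k)}\cdot f(k)$.
\end{theorem}

We prove both theorems for linear expressions. The proof of Theorem~\ref{thm:main} does not depend on Theorem~\ref{thm:sharp}.

\paragraph{Related work}
Our proof combines ideas from three sources. From Bergougnoux et al.~\cite{BCK26} we take the observation that the half-size subsets of $[k]$ realize an exponentially large anti-matching, as well as the use of oppositely placed copies of vertices to make unwanted edges contribute a constant. Bodlaender et al.~\cite{BGJJL22} showed that \MaxCut{} is XNLP-complete for linear clique-width by encoding binary choices as bicliques and balance conditions as cliques. We keep their bicliques and replace the cliques. Finally, merging equations by treating them as digits of one number goes back at least to Karp~\cite{Karp72}, and encodings of \SAT{} by few equations are familiar from lower bounds for integer programming~\cite{FPRS18,KPW20}. For ordinary clique-width, a lower bound of the form in Theorem~\ref{thm:main} is known for \textsc{Chromatic Number}~\cite{FGLSZ19}.

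\paragraph{Organization of the paper}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} contains the complete proof of Theorem~\ref{thm:main}, and Section~\ref{sec:sharp} describes the changes that give Theorem~\ref{thm:sharp}.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, and $\overline S=[k]\setminus S$ for $S\subseteq[k]$. All graphs are simple. A \emph{partition} of a graph splits its vertex set into two \emph{sides} $V_1$ and $V_2$. It \emph{crosses} an edge whose endpoints lie on different sides, and it \emph{misses} every other edge. An instance $(G,b)$ of \MaxCut{} asks for a partition that crosses at least $b$ edges, that is, misses at most $|E(G)|-b$ edges.

A \emph{multi-$k$-expression} builds a graph whose vertices hold subsets of a fixed set of $k$ labels. It may use four operations.
\begin{enumerate}
\item \emph{Introduce} creates a single vertex with a given non-empty set of labels.
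\item \emph{Union} forms the disjoint union of two labeled graphs.
\item \emph{Join} $\eta_{i,j}$, for labels $i\neq j$, makes every vertex holding $i$ adjacent to every vertex holding $j$. It is allowed only if no vertex holds both labels.
\item \emph{Relabel} $\rho_{i\to S}$ replaces the label $i$ by the labels in $S$ at every vertex holding $i$. For $S=\emptyset$ we say that it \emph{forgets} $i$.
\end{enumerate}
The expression is \emph{linear} if one operand of every union is an introduce operation.

\section{Lower bound for Max Cut}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. Our starting point is the standard consequence of the sparsification lemma.

\begin{theorem}[Impagliazzo, Paturi, and Zane~\cite{IPZ01}]\label{thm:ipz}
Unless ETH fails, there is a $\delta>0$ such that \SAT{} on formulas with $m$ clauses cannot be solved in time $\cO(2^{\delta m})$.
\end{theorem}

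So let $\varphi$ be a formula with $m\ge1$ clauses. By repeating literals, we may assume that every clause has exactly three of them.

\subsection{Balanced lists}

A \emph{list} is a finite sequence of literals, possibly with repetitions. An assignment \emph{balances} a list if it makes exactly half of the entries true.

\begin{lemma}\label{lem:lists}
Given $\varphi$ and $K\geq1$, we can compute lists $L_1,\dots,L_K$, each of even length, such that $\varphi$ is satisfiable if and only if some assignment balances all of them. Their total length $M$ satisfies $m\le M\le 8K\cdot4^{m/K}$, and the computation takes time polynomial in $M+K$.
\end{lemma}

\begin{proof}
Take a new variable $z$ and, for every $j\in[m]$, two new variables $s_j,s_j'$. Let $C_j$ be the list of length six formed by the three literals of the $j$-th clause and $s_j,s_j',z$. A satisfying assignment of $\varphi$ extends to one that balances every $C_j$: make $z$ false, and make two, one, or none of $s_j,s'_j$ true, as needed. Conversely, suppose that an assignment balances every $C_j$. Negating all variables preserves this, so we may assume that $z$ is false. Then one of the three true entries of $C_j$ is a literal of the $j$-th clause, so $\varphi$ is satisfied.

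Now distribute $C_1,\dots,C_m$ into $K$ groups of size at most $\lceil m/K\rceil$. Every group $D_0,\dots,D_{h-1}$ yields one list $L$, which consists of $4^r$ copies of $D_r$ for each $r$. Its length is $2(4^h-1)\le 8\cdot 4^{m/K}$. Given an assignment, let $3+d_r$ be the number of true entries of $D_r$, so that $|d_r|\le3$. Then $L$ is balanced if and only if $\sum_r4^rd_r=0$. This holds only if all $d_r$ vanish, because for the least $r$ with $d_r\ne0$ the sum would not be divisible by $4^{r+1}$. Hence $L$ is balanced exactly if all lists of its group are.
\end{proof}

\subsection{High-level overview}

A clique with one vertex per entry of $L_i$ is cut best when $L_i$ is balanced. However, building $K$ such cliques side by side in the natural way takes $K$ labels. We use a single clique instead, with a vertex for every entry of every list and another one for its negation. Every assignment splits this clique evenly. We then delete, for each $i$, the edges between the entries of $L_i$ and their negations. This saves the most missed edges precisely when all lists are balanced. The edges that remain form an anti-matching pattern, for which $\cO(\log K)$ labels suffice.

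\subsection{Construction}

We call a graph \emph{$k$-typed} if every vertex $v$ carries a literal and a \emph{type} $\tau(v)\subseteq[k]$, and the following rule holds:
\begin{center}
\emph{two distinct vertices are adjacent if and only if\\ their literals are negations of each other or their types intersect.}
\end{center}
Edges whose endpoints have intersecting types are called \emph{type edges}. Every assignment \emph{induces} a partition, in which $V_1$ consists of the vertices with a true literal. Vertices with opposite literals end up on different sides, so an induced partition misses only type edges.

Let $k\ge2$ be even and let $S_1,\dots,S_K$ be the subsets of $[k]$ that have size $k/2$ and contain $1$. Choosing one element from each of the pairs $\{3,4\},\dots,\{k-1,k\}$ shows that $K\ge2^{k/2-1}$. The $2K$ sets $S_i,\overline{S_i}$ are distinct, and two of them are disjoint only if they are complementary.

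Apply Lemma~\ref{lem:lists} with this $K$. Let $G$ be the $k$-typed graph with the following vertices.
\begin{itemize}
\item For every $i\in[K]$ and every entry $\lambda$ of $L_i$, there is a vertex with literal $\lambda$ and type $S_i$, and a vertex with literal $\neg\lambda$ and type $\overline{S_i}$.
\item For every variable $x$ occurring in the lists, there are $M^2$ vertices with literal $x$ and $M^2$ vertices with literal $\neg x$, all of type $\emptyset$.
\end{itemize}
At most $M$ variables occur, so $G$ has at most $4M^3$ vertices. Our instance of \MaxCut{} is $(G,|E(G)|-\mu)$, where
\[
\mu=M(M-1)-\frac12\sum_{i\in[K]}|L_i|^2<M^2 .
\]

\subsection{Correctness of the reduction}

We first show that only induced partitions matter.

\begin{lemma}\label{lem:induced}
Suppose that, for every variable $x$ of a $k$-typed graph, each of $x$ and $\neg x$ is carried by at least $W\geq 1$ vertices. Then every partition that misses fewer than $W$ edges is induced by an assignment.
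\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the sets of vertices carrying $x$ and $\neg x$. All edges between $X$ and $Y$ are present. If $X$ met both sides, then every vertex of $Y$ would have a missed edge to $X$, giving at least $W$ missed edges. So $X$ lies on one side, and by symmetry so does $Y$. These sides differ, as otherwise at least $W^2$ edges would be missed. Make $x$ true if and only if $X\subseteq V_1$.
\end{proof}

\begin{lemma}\label{lem:correct}
The graph $G$ has a partition that misses at most $\mu$ edges if and only if $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:induced} with $W=M^2$, it suffices to consider induced partitions. Fix an assignment, and let $t_i$ and $t_i'$ be the numbers of true and false entries of $L_i$. Then $V_1$ contains $t_i$ vertices of type $S_i$ and $t_i'$ vertices of type $\overline{S_i}$. For $V_2$ the two numbers are swapped. So each side contains $M$ vertices of non-empty type, and exactly $\sum_it_it_i'$ pairs of them have disjoint types. Since only type edges are missed and $4t_it_i'=|L_i|^2-(t_i-t_i')^2$, the number of missed edges is
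\[
2\left(\binom M2-\sum_{i\in[K]}t_it_i'\right)=\mu+\frac12\sum_{i\in[K]}(t_i-t_i')^2 .
\]
This is at most $\mu$ if and only if all lists are balanced. The claim follows by Lemma~\ref{lem:lists}.
\end{proof}

\subsection{Construction of a linear multi-expression}

\begin{lemma}\label{lem:expression}
Given the literals and types of a $k$-typed graph, a linear multi-$(k+3)$-expression of this graph can be computed in polynomial time.
\end{lemma}

\begin{proof}
We use the labels $[k]\cup\{+,-,\star\}$. The \emph{sign} of a vertex is $+$ if its literal is a variable and $-$ if it is a negated variable. We process the variables one after another. For each vertex $v$ whose literal belongs to the current variable, we do the following.
\begin{enumerate}
\item Introduce $v$ with label set $\{\star\}$ and take the union with the graph built so far, if any.
\item Join $\star$ with every label in $\tau(v)$ and with the sign opposite to that of $v$.
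\item Relabel $\star$ to the set consisting of the labels in $\tau(v)$ and the sign of $v$.
\end{enumerate}
After the last vertex of a variable, we forget $+$ and $-$.

During step~2, the vertex $v$ holds only $\star$. Every earlier vertex $u$ holds exactly the labels in $\tau(u)$, together with its sign if it belongs to the current variable. So the joins are allowed, and they make $v$ adjacent to exactly those earlier vertices whose type meets $\tau(v)$ or whose literal is the negation of that of $v$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \MaxCut{} can be solved in time $n^{g(k)}\cdot f(k)$, where $1\le g(k)\le2^{o(k)}$. Fix an even constant $k$, to be chosen below. The constants hidden in the $\cO$-notation may depend on it.

Given $\varphi$, we build the instance above and its multi-$(k+3)$-expression. This takes time $\cO(M^\gamma)$ for some $\gamma\ge3$ that does not depend on $k$, and the graph has $\cO(M^3)$ vertices. By Lemma~\ref{lem:correct}, running the assumed algorithm decides $\varphi$. As $M=\cO(4^{m/K})$, the total time is
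\[
\cO\big(M^{\gamma\, g(k+3)}\big)=\cO\big(2^{\varepsilon_k m}\big),\qquad\text{where }\ \varepsilon_k=\frac{2\gamma\, g(k+3)}{K}.
\]
Since $K\ge2^{k/2-1}$, the value $\varepsilon_k$ tends to $0$ as $k$ grows. So for every $\delta>0$ we can choose $k$ with $\varepsilon_k\le\delta$, and ETH fails by Theorem~\ref{thm:ipz}.
\end{proof}

\section{Sharper lower bound for Max Cut}\label{sec:sharp}

To reach the exponent $2^k$, we use types of all sizes and replace the counting in Lemma~\ref{lem:correct} by inclusion--exclusion.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix $k\geq1$ and apply Lemma~\ref{lem:lists} with $K=2^{k-1}$. Index the lists as $L_R$ by the sets $R\subseteq[k]$ of odd size. We define a $k$-typed graph $G'$ as follows. For every such $R$, every entry $\lambda$ of $L_R$, and every $S\subseteq R$, create a vertex of type $S$. Its literal is $\lambda$ if $|R\setminus S|$ is even, and $\neg\lambda$ otherwise. This gives $N\le2^kM$ vertices. Then, for every variable $x$ occurring in the lists, add $N^2$ vertices of type $\emptyset$ for each of $x$ and $\neg x$. Let $T$ be the set of type edges and let $N'$ be the number of vertices of non-empty type.

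Fix an assignment. Put $\sigma(v)=1$ if the literal of $v$ is true and $\sigma(v)=-1$ otherwise. For $|R|$ odd, let $e_R$ be the number of true entries of $L_R$ minus the number of false ones. For $|R|$ even, let $e_R=0$. For every non-empty $Q\subseteq[k]$ we have
\[
\sum_{v\colon Q\subseteq\tau(v)}\sigma(v)=\sum_{R\subseteq[k]}e_R\sum_{S\colon Q\subseteq S\subseteq R}(-1)^{|R\setminus S|}=e_Q,
\]
because the inner sum is $1$ for $R=Q$ and $0$ otherwise. Next, for vertices $u$ and $v$, the sum of $(-1)^{|Q|+1}$ over all non-empty $Q\subseteq\tau(u)\cap\tau(v)$ is $1$ if the types intersect and $0$ otherwise. Multiplying by $\sigma(u)\sigma(v)$ and summing over all ordered pairs $(u,v)$, including those with $u=v$, gives
\[
N'+2\sum_{uv\in T}\sigma(u)\sigma(v)=\sum_{\emptyset\ne Q\subseteq[k]}(-1)^{|Q|+1}e_Q^2=\sum_{|R|\text{ odd}}e_R^2 .
\]
Hence the number of edges missed by the induced partition is
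\[
\sum_{uv\in T}\frac{1+\sigma(u)\sigma(v)}2=\mu'+\frac14\sum_{|R|\text{ odd}}e_R^2,\qquad\text{where }\ \mu'=\frac{|T|}2-\frac{N'}4<N^2 .
\]
By Lemma~\ref{lem:induced} with $W=N^2$ and Lemma~\ref{lem:lists}, the graph $G'$ has a partition missing at most $\mu'$ edges if and only if $\varphi$ is satisfiable.

For fixed $k$, the graph $G'$ has $\cO(M^3)$ vertices, and Lemma~\ref{lem:expression} provides a linear multi-$(k+3)$-expression. So the calculation in the proof of Theorem~\ref{thm:main} applies, now with $K=2^{k-1}$. With this $K$, the value $\varepsilon_k$ tends to $0$ whenever $g(k)=o(2^k)$.
\end{proof}

\section{Conclusion}

We have reproved the lower bound of Bergougnoux, Chekan, and Kratsch~\cite{BCK26} for \MaxCut{} with a graph given by a single adjacency rule. A variant of this graph shows that, under ETH, the optimal running time is $n^{\Theta(2^k)}$. Can the constant in the exponent be determined under the Strong Exponential-Time Hypothesis? Also, Lemma~\ref{lem:expression} has nothing to do with cuts. Do $k$-typed graphs separate clique-width from multi-clique-width for other problems as well?

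\end{document}
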